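\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\title{The part of the Lense-Thirring effect that survives the fit of the Jovian satellite ephemerides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate analytically how much of Jupiter's Lense-Thirring signal remains in the motion of its satellites after an ephemeris has been fitted. For the Galilean satellites, a numerical fit of the initial conditions over 125 years left about 20 m, while a later study of the unfitted signal suggested that a detection is near. We derive a closed formula for the post-fit signal of a quasi-periodic system and, within linear secular theory, bounds for arcs of finite length. The surviving signal grows at a root mean square rate of 0.31 m yr$^{-1}$, mainly through the node of Europa. The rate falls to 0.11 m yr$^{-1}$ if $J_2$ is also fitted, and to about 0.04 m yr$^{-1}$ if all even zonal harmonics are. The theory recovers the published 20 m residual, and the four published corrections to the semimajor axes to within 1\%. It excludes a detection with present astrometry. It also shows that the formal errors of the satellite masses and of $J_2$ already allow a test at about 15\% with Europa's node, so that they are not the obstacle. Over a few decades the post-fit signal of Thebe is about 75 times that of the four Galilean satellites together.
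\end{abstract}

\section{Introduction}

\subsection{The gravitomagnetic Lense-Thirring effect}

In general relativity the spin $\mathbf S$ of a body acts on the orbits around it. For a satellite with orbital angular momentum $\mathbf L$ at distance $r$, the weak-field Hamiltonian contains the term
\begin{equation}
H_{\rm LT}=\frac{2G\,\mathbf S\cdot\mathbf L}{c^2r^3}. \label{ham}
\end{equation}
It causes the Lense-Thirring (LT) precessions \cite{LT}. For a nearly circular and nearly equatorial orbit of semimajor axis $a$, the longitudes of the node and of the pericentre change at the rates
\begin{equation}
\dot\Omega_{\rm LT}=w,\qquad \dot\varpi_{\rm LT}=-2w,\qquad w=\frac{2GS}{c^2a^3}. \label{rates}
\end{equation}

The gravitomagnetic field of the Earth has been probed with laser-ranged satellites \cite{CP} and with gyroscopes \cite{GPB}. That of Jupiter has been sought in the tracking data of Juno \cite{Durante24}.

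Two studies are devoted to the Galilean satellites, and they point in opposite directions. Iorio and Lainey \cite{IL} found along-track shifts of up to 28 km in 125 years. A numerical fit of the initial conditions removed almost all of them and left a pattern of about 20 m on Europa. Their result concerns one time span and one set of fitted parameters, and no formula was given for it. Iorio \cite{Iorio23} later compared integrations with equal initial conditions. He suggested that astrometry might detect the effect, possibly at the per cent level, and that better satellite masses would be crucial. He noted that a fit may absorb part of the signal, but left the amount open.

Absorption by the initial conditions has also been studied numerically, for many small forces, in preparation for the JUICE mission \cite{Dirkx}. Its description as an orthogonal projection is standard; see Ref.~\cite{Ke} for a recent use. The closest theoretical works known to us are those of Spoto and Milani \cite{SM}, who studied orbit determination for the standard map numerically, and of Mar\`o \cite{Maro}, who proved asymptotic formulas for regular orbits of such maps when only the initial conditions are estimated.

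\subsection{Aim of the paper}

We want the post-fit LT signal as an explicit function of the time span and of the set of fitted parameters. This function decides whether the effect can be measured, with which satellite, and against which systematic errors.

Section \ref{scheme} gives the secular equations and a general formula for the fit. Section \ref{jov} applies them to the Jovian system. The work is analytical, and the only numerical integration that we use is the published one of Ref.~\cite{IL}. As in that paper, we take $S=4.33\times10^{38}$ kg m$^2$ s$^{-1}$. All signals are proportional to $S$. The other parameters are in Table \ref{par}.

\begin{table}[ht]
\centering
\caption{Semimajor axes \cite{IL}, mean motions $N$, weights $\Lambda\propto m\sqrt a$ in arbitrary units (masses from Ref.~\cite{Lari}), and LT rates.}\label{par}
\medskip
\begin{tabular}{lrccc}\hline
Satellite & $a$ (km) & $N$ ($10^{-5}$ s$^{-1}$) & $\Lambda$ & $w$ ($10^{-8}$ yr$^{-1}$)\\ \hline
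1 Io & 422,030 & 4.111 & 5.80 & 27.0\\
2 Europa & 671,261 & 2.048 & 3.93 & 6.71\\
3 Ganymede & 1,070,621 & 1.016 & 15.33 & 1.654\\
4 Callisto & 1,883,134 & 0.4357 & 14.76 & 0.304\\ \hline
\end{tabular}
\end{table}

\section{The R-T-N scheme for the post-fit Lense-Thirring effect}\label{scheme}

\subsection{The secular equations}

Let $e$, $I$ and $\lambda$ be the eccentricity, the inclination to Jupiter's equator and the mean longitude. Put $z=e\,\ee^{\ii\varpi}$ and $\zeta=I\ee^{\ii\Omega}$. To lowest order in $e$ and $I$, the radial, transverse and normal shifts are
\begin{equation}
\delta r_R=\delta a-a\,{\rm Re}(\delta z\,\ee^{-\ii\lambda}),\quad
\delta r_T=a\,\delta\lambda-2a\,{\rm Im}(\delta z\,\ee^{-\ii\lambda}),\quad
\delta r_N=-a\,{\rm Im}(\delta\zeta\,\ee^{-\ii\lambda}). \label{rtn}
\end{equation}
The part due to $\delta z$ and $\delta\zeta$ therefore satisfies
\begin{equation}
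|\delta\mathbf r|^2\le a^2\left(4|\delta z|^2+|\delta\zeta|^2\right),\qquad
\overline{|\delta\mathbf r|^2}=a^2\left(\tfrac52|\delta z|^2+\tfrac12|\delta\zeta|^2\right), \label{norms}
\end{equation}
where the bar is the mean over one revolution.

Collect the four satellites into vectors $z,\zeta\in\mathbb C^4$ and put $W={\rm diag}(w_1,\dots,w_4)$. Adding Eq.~(\ref{rates}) to the classical linear theory \cite{FM,MD} gives, for given mean motions,
\begin{equation}
\dot\lambda_j=N_j,\qquad
\dot z=\ii(A-2\mu W)z+f\ee^{-\ii\nu t},\qquad
\dot\zeta=\ii(B+\mu W)\zeta+h. \label{sec}
\end{equation}
Here $\mu=1$ in general relativity and $\mu=0$ without the LT force. The matrices $A$ and $B$ contain the oblateness, the mutual perturbations and the Sun. The term $f$ is the resonant forcing, with $\nu=N_1-2N_2=N_2-2N_3=4.71$ yr$^{-1}$. The constant $h$ is the solar forcing of the inclinations. We call Eq.~(\ref{sec}) the secular model.

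The matrices $A$, $B$ and $W$ are self-adjoint for the norm $\|x\|_\Lambda^2=\sum_j\Lambda_j|x_j|^2$. Let $g_k>0$ and $s_k<0$ be the eigenvalues of $A$ and $B$. Let $V_{jk}$ be the amplitude of a mode $k$, of either kind, in satellite $j$. First-order perturbation of a simple eigenvalue gives
\begin{equation}
\delta s_k=\sum_jp^{s}_{kj}w_j,\qquad \delta g_k=-2\sum_jp^{g}_{kj}w_j,\qquad
p_{kj}=\frac{\Lambda_jV_{jk}^2}{\sum_l\Lambda_lV_{lk}^2}. \label{shift}
\end{equation}
Thus we never need the entries of $A$ and $B$. The amplitudes and frequencies of an existing ephemeris are enough.

\subsection{The fit}\label{fit}

The argument of this subsection does not use the secular model or any expansion in the masses. We assume that the motion without the LT force is quasi-periodic, as in the series of Ref.~\cite{Lieske}. The vector of all satellite positions is then $X(\theta,\Xi)$, with constant actions $\Xi$ and $\dot\theta=\omega(\Xi)$. The phase of the Laplace libration is one of the angles. We truncate the Fourier series, and call $\gamma$ the smallest gap between the frequencies retained. The symbols $\langle\cdot\rangle$ and $\|\cdot\|$ denote the mean and the root mean square (rms) over the angles.

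Let $K=\langle H_{\rm LT}\rangle$, summed over the satellites, and solve $\omega\cdot\partial_\theta\chi=H_{\rm LT}-K$. To first order in $S$, the canonical transformation generated by $\chi$ replaces $H_{\rm LT}$ by $K$. The frequencies change by $\delta\omega=\partial K/\partial\Xi$, and the positions acquire a bounded quasi-periodic term $Y$.

Now correct the initial angles by $\varphi$. Correct the actions, and any fitted physical parameters, by a vector $x$, and put $D=\partial\omega/\partial x$. The residual is
\begin{equation}
\rho(t)=tF_1(t)+F_0(t),\qquad F_1=(\delta\omega+Dx)\cdot\partial_\theta X,\qquad
F_0=Y+\varphi\cdot\partial_\theta X+x\cdot\partial_xX. \label{rho}
\end{equation}
The post-fit signal $\mathcal R(T)$ is the minimum over $\varphi$ and $x$ of the rms of $|\rho|$ on $|t|\le T/2$.

Let $Q_{kl}=\langle\partial_{\theta_k}X\cdot\partial_{\theta_l}X\rangle$. Let $C$ be the Gram matrix of the functions $\partial_xX$ after their projections on the $\partial_\theta X$ have been removed. If $Q$ and $C$ are invertible and $\gamma T>49$, then
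\begin{equation}
\mathcal R=(1+\eta)^{1/2}(\mathcal R_0+\epsilon),\qquad
\boxed{\ \mathcal R_0^2=\delta\omega\tp\left(\frac{12}{T^2}\,Q^{-1}+DC^{-1}D\tp\right)^{-1}\delta\omega\ } \label{law}
\end{equation}
with $|\eta|\le49/(\gamma T)$ and $|\epsilon|\le\|Y\|$.

To prove this, take two series $F=\sum a_\alpha\ee^{\ii\alpha t}$ and $F'=\sum b_\beta\ee^{\ii\beta t}$. The function $F\cdot\overline{F'}-\langle F\cdot\overline{F'}\rangle$ has the primitive
\[
E(t)=\sum_{\alpha\ne\beta}\frac{a_\alpha\cdot\bar b_\beta}{\ii(\alpha-\beta)}\,\ee^{\ii(\alpha-\beta)t}.
\]
Hilbert's inequality for frequencies separated by at least $\gamma$ \cite{MV} gives $|E|\le(\pi/\gamma)\|F\|\|F'\|$. Multiply $\dot E$ by $1$, $t$ or $t^2$ and integrate by parts over the arc. The results are at most $2$, $2T$ and $T^2$ times $\sup|E|$, respectively. Hence the mean square of $\rho$ differs from
\begin{equation}
\tfrac1{12}T^2\|F_1\|^2+\|F_0\|^2 \label{quad}
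\end{equation}
by at most
\[
\frac{\pi}{\gamma T}\left(T^2\|F_1\|^2+4T\|F_1\|\|F_0\|+2\|F_0\|^2\right).
\]
The bracket is at most $7+\sqrt{73}$ times the expression (\ref{quad}), which gives the bound on $\eta$.

By the triangle inequality, dropping $Y$ changes the square root of the minimum of (\ref{quad}) by at most $\|Y\|$. After $Y$ is dropped, minimizing over $\varphi$ leaves
\[
(\delta\omega+Dx)\tp M(\delta\omega+Dx)+x\tp Cx,\qquad M=T^2Q/12.
\]
Put $y=M(\delta\omega+Dx)$. At the minimum $x=-C^{-1}D\tp y$, so that $\delta\omega=(M^{-1}+DC^{-1}D\tp)y$. The minimum equals $y\tp\delta\omega$, and Eq.~(\ref{law}) follows.

For one angle and one action the formula becomes
\begin{equation}
\mathcal R_0^2=\frac{Q\,\delta\omega^2\,T^2/12}{1+(T/T_*)^2},\qquad T_*^2=\frac{12\,C}{QD^2}. \label{tstar}
\end{equation}
A frequency shift survives the fit as a drift while $T\ll T_*$, and is absorbed when $T\gg T_*$. The two kinds of angle behave very differently.

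For a mean longitude take $x=\delta a$. Then $Q=a^2$, $C=1$ and $D=-3N/2a$, so that $T_*=4/(\sqrt3N)$. This is 0.37 orbital periods. The Laplace resonance does not prevent the absorption. It leaves three independent mean motions and three actions to adjust them. The corresponding block of $D$ is invertible, because the Keplerian Hessian ${\rm diag}(-3/m_ja_j^2)$ is definite.

For a node take $x=\delta I$. Then $Q=a^2I^2/2$ and $C=a^2/2$. For an oblateness-driven node $|D|=|s|I$, so that $T_*=\sqrt{12}/(|s|I^2)$. For Europa this is $2.5\times10^5$ yr. The pericentres behave in the same way, with $e$ in place of $I$. Mutual perturbations change the numerical factor, but even a hundredfold reduction of $T_*$ would alter $\mathcal R_0^2$ by less than 1\% at $T=125$ yr.

In the Galilean system the fit therefore matches the mean motions and leaves the precession rates alone. This is why Eq.~(\ref{sec}) is written at fixed $N_j$. By Eq.~(\ref{norms}), Eq.~(\ref{law}) reduces to
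\begin{equation}
\mathcal R_0=\frac{vT}{\sqrt{12}},\qquad v^2=\sum_kQ_k\,\delta\omega_k^2,\qquad
Q_k=\sum_ja_j^2V_{jk}^2\times\begin{cases}1/2&\text{(nodes)},\\ 5/2&\text{(pericentres)},\end{cases} \label{v}
\end{equation}
where $\delta\omega_k$ runs over the shifts (\ref{shift}).

\section{The Lense-Thirring effect in the Jovian system}\label{jov}

\subsection{Theoretical predictions: long arcs}\label{long}

Table \ref{modes} lists rounded amplitudes and frequencies of the E5 theory \cite{Lieske,Meeus}, with the quantities derived from them. The free eccentricity of Io, of order $10^{-5}$, contributes negligibly and is omitted.

\begin{table}[ht]
\centering
\caption{Secular modes of the Galilean satellites. The amplitudes $V_{jk}$ are in units of $10^{-4}$, the LT shifts $\delta\omega_k$ in $10^{-8}$ yr$^{-1}$, and $q_k=Q_k\delta\omega_k^2$ in $10^{-3}$ m$^2$ yr$^{-2}$. The ratio $\xi_k$ is defined in Eq.~(\ref{xi}).}\label{modes}
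\medskip
\begin{tabular}{lrrrrrrrr}\hline
Mode & rad yr$^{-1}$ & Io & Europa & Ganymede & Callisto & $\delta\omega_k$ & $q_k$ & $\xi_k$\\ \hline
$s_1$ & $-0.8465$ & 6.4 & $-0.1$ & 0 & 0 & 27.0 & 2.66 & 1.26\\
$s_2$ & $-0.2080$ & 1.8 & 81.0 & $-2.8$ & 0 & 6.70 & 66.6 & 1.00\\
$s_3$ & $-0.0458$ & 0.3 & 4.5 & 32.4 & $-5.1$ & 1.65 & 1.77 & 0.80\\
$s_4$ & $-0.0112$ & 0.1 & 1.2 & 6.8 & 44.1 & 0.338 & 0.40 & 0.62\\
$g_2$ & 0.3013 & 0 & 1.4 & 0 & 0 & $-13.4$ & 0.40 & 0.50\\
$g_3$ & 0.0454 & 0.4 & 3.1 & 14.4 & $-1.6$ & $-3.41$ & 7.29 & 0.40\\
$g_4$ & 0.0117 & 0.2 & 1.7 & 7.9 & 73.5 & $-0.642$ & 19.8 & 0.305\\ \hline
forced $\zeta$ & 0 & 0.3 & 3.3 & 16.9 & 76.6 & & &\\
forced $|z|$ & $-\nu$ & 42 & 95 & 6 & 0 & & &\\ \hline
\end{tabular}
\end{table}

\paragraph{Initial conditions fitted.} The sum of the $q_k$ is $0.0989$ m$^2$ yr$^{-2}$, so that
\begin{equation}
v=0.31\ {\rm m\ yr^{-1}}. \label{v1}
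\end{equation}
The node of Europa supplies 67\% of $v^2$, and the pericentre of Callisto 20\%. Io has the largest unfitted drift, $2w_1a_1=228$ m yr$^{-1}$, but its modes supply less than 3\%.

\paragraph{Initial conditions and $J_2$ fitted.} A change $\delta J_2$ adds $\beta_j\delta J_2$ to $A_{jj}$ and subtracts it from $B_{jj}$. Here $\beta_j=\frac32N_j(R_J/a_j)^2$ and $R_J=71{,}492$ km. Write $\delta J_2=-u\,w_2/\beta_2$, where $w_2/\beta_2=6.1\times10^{-9}$. Since $\beta_j/w_j\propto a_j^{-1/2}$, the frequency of mode $k$ changes by $u\,\xi_k\,\delta\omega_k$, with
\begin{equation}
\xi_k=\frac{\sum_jp_{kj}w_j\sqrt{a_2/a_j}}{\sum_jp_{kj}w_j}\times\begin{cases}1&\text{(nodes)},\\ 1/2&\text{(pericentres)}.\end{cases} \label{xi}
\end{equation}
The other effects of so small a $\delta J_2$ are bounded and comparable to $Y$. We therefore minimize $\sum q_k(1-u\xi_k)^2$. In the units of Table \ref{modes}, $\sum q_k\xi_k=80.8$ and $\sum q_k\xi_k^2=75.2$. This gives $u=1.07$ and
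\begin{equation}
v_{J}^2=\sum q_k-\frac{(\sum q_k\xi_k)^2}{\sum q_k\xi_k^2},\qquad v_J=0.11\ {\rm m\ yr^{-1}}. \label{v2}
\end{equation}
An ephemeris that omits the LT force and fits $J_2$ with these weights obtains a $J_2$ too small by $6.5\times10^{-9}$. Only 7\% of the drift of Europa's node then remains. The pericentre of Callisto keeps 67\% of its drift and carries about three quarters of $v_J^2$.

\paragraph{Initial conditions and all even zonal harmonics fitted.} In an axisymmetric potential $U$ with equatorial symmetry, the squares of the orbital, radial and vertical frequencies are $U_r/r$, $U_{rr}+3U_r/r$ and $U_{zz}$. In this paragraph the subscript $z$ refers to the height. The apsidal and nodal rates are the differences between the first frequency and the other two. To leading order, a change $\delta U$ therefore gives
\begin{equation}
\delta\dot\varpi+\delta\dot\Omega=-\frac{\nabla^2\delta U}{2N}=0.
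\end{equation}
This identity is classical; its many-body analogue is Herman's resonance \cite{AA}. The LT rates violate it, since their sum is $-w$. Combining nodes and pericentres to remove zonal harmonics is familiar from Earth satellites \cite{Ciu96}. Here we find how much signal is left when all of them are removed.

Any change of the even zonal field adds some vector $d$ to the diagonal of $A$ and subtracts it from that of $B$. Put $M_s=(p^s)\tp{\rm diag}(Q_k^s)\,p^s$, and define $M_g$ likewise. With $w=(w_1,\dots,w_4)$, the minimization of Section \ref{fit} gives
\begin{equation}
v_0^2=\min_d\left[(w-d)\tp M_s(w-d)+(d-2w)\tp M_g(d-2w)\right]
=w\tp\left(M_s^{-1}+M_g^{-1}\right)^{-1}w>0. \label{v3}
\end{equation}
Thus no zonal field can imitate the whole effect.

The matrices $p^s$ and $p^g$ differ from the identity by less than 3\%. Replacing them by the identity gives $v_0^2=\sum_jw_j^2Q_j^sQ_j^g/(Q_j^s+Q_j^g)$. In the units of Table \ref{modes}, Europa, Ganymede and Callisto contribute 0.10, 0.88 and 0.30. Hence $v_0\simeq0.036$ m yr$^{-1}$. Ganymede now dominates, because it has both a sizeable free eccentricity and a sizeable free inclination.

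\paragraph{Accuracy.} These three rates are leading-order values. The secular model omits the long-period terms in the mean longitudes. The largest relevant one has argument $(g_3-g_4)t$ and an amplitude of about 1100 km on Callisto, so it drifts by 0.03 m yr$^{-1}$. We estimate that such terms add a few per cent to $v^2$. The model also omits the LT variation of the second-order resonant terms. This matters mainly for $g_1$ and $g_2$, whose modes are barely excited. The largest part of $Y$ in the model is a shift of about 4 m due to the tilt of Callisto's Laplace plane. Finally, 125 years resolve $s_2$ well but the outer modes only marginally, and the bound on $\eta$ is then of no use. The next subsection needs no such resolution.

\subsection{Theoretical predictions: finite arcs}\label{finite}

In the secular model, with $t$ and $T$ in years, two statements hold. First, for the LT motion there is a motion without the LT force such that, for every satellite and at all times,
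\begin{equation}
|\delta\mathbf r_j(t)|\le(0.82\,|t|+1.3)\ {\rm m}. \label{upper}
\end{equation}
For Europa the right side can be replaced by $(0.57|t|+0.9)$ m. Second, for every motion without the LT force and with the same mean motions, the amplitude of Europa's normal residual satisfies
\begin{equation}
\max_{|t|\le T/2}a_2|\delta\zeta_2(t)|\ge0.18\,(T-56)\ {\rm m}. \label{lower}
\end{equation}
The second statement is to first order in $S$.

To prove Eq.~(\ref{upper}), write $z=z_{\rm fr}+z_{\rm fo}\ee^{-\ii\nu t}$ for the free and forced parts. Choose the comparison motion to have the same mean longitudes, and the same $\zeta$ and $z_{\rm fr}$ at $t=0$. Then
\[
\delta\dot\zeta=\ii(B+W)\delta\zeta+\ii W\zeta,\qquad
\delta\dot z_{\rm fr}=\ii(A-2W)\delta z_{\rm fr}-2\ii Wz_{\rm fr},\qquad
(A-2W+\nu)\,\delta z_{\rm fo}=2Wz_{\rm fo}.
\]
The homogeneous flows preserve $\|\cdot\|_\Lambda$, and $A-2W$ is positive. Therefore
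\[
\|\delta\zeta\|_\Lambda\le|t|\sup\|W\zeta\|_\Lambda,\qquad
\|\delta z_{\rm fr}\|_\Lambda\le2|t|\sup\|Wz_{\rm fr}\|_\Lambda,\qquad
\|\delta z_{\rm fo}\|_\Lambda\le\frac2\nu\|Wz_{\rm fo}\|_\Lambda.
\]
Adding the amplitudes of Table \ref{modes} and rounding up gives
\[
|\zeta_j|\le(10,91,60,127)\times10^{-4},\qquad |z_{{\rm fr},j}|\le(1,7,23,76)\times10^{-4}.
\]
The three right sides are then at most $1.436\times10^{-9}|t|$, $0.415\times10^{-9}|t|$ and $1.28\times10^{-9}$. Equation (\ref{norms}) gives
\[
|\delta\mathbf r_j|\le\frac{a_j}{\sqrt{\Lambda_j}}\,(1.66\,|t|+2.56)\times10^{-9}+|\delta a_j|.
\]
The factors $a_j/\sqrt{\Lambda_j}$ are $(1.75,3.39,2.73,4.90)\times10^8$ m. The radial offsets $|\delta a_j|$ are below 0.03 m by Eq.~(\ref{da}) below. This proves Eq.~(\ref{upper}).

To prove Eq.~(\ref{lower}), put $s_0=0$. For any choice of initial conditions,
\[
\delta\zeta_2=\ii t\sum_{k=1}^4\delta s_kV_{2k}\ee^{\ii(s_kt+\phi_k)}+\sum_{k=0}^4c_k\ee^{\ii s_kt},
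\]
where $\phi_k$ are the phases of the modes and the $c_k$ are constants. For $k=0,\dots,4$ define
\[
(\mathcal D_kF)(t)=\frac1{2\ii}\left[\ee^{-\ii s_k\tau_k/2}F(t+\tau_k/2)-\ee^{\ii s_k\tau_k/2}F(t-\tau_k/2)\right].
\]
None of these operators increases the maximum modulus. Their product multiplies $\ee^{\ii st}$ by $\Phi(s)=\prod_k\sin[(s-s_k)\tau_k/2]$. It therefore annihilates the terms $c_k$, and it sends $\ii t\,\ee^{\ii s_kt}$ to $\Phi'(s_k)\ee^{\ii s_kt}$.

For $k=0,1,3,4$ choose $\tau_k=\pi/|s_k-s_2|$, that is 15.1, 4.9, 19.4 and 16.0 yr. Choose $\tau_2=T-55.4$ yr, so that the product at $t=0$ uses only times within the arc. Then $|\Phi'(s_2)|=\tau_2/2$, while $|\Phi'(s_k)|\le\tau_k/2$ for the other modes. Since $a_2V_{22}\,\delta s_2=0.364$ m yr$^{-1}$, mode 2 contributes $0.182\,(T-55.4)$ m. The other three contribute less than 0.06 m together. This proves Eq.~(\ref{lower}).

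\subsection{Comparison with the published numerical fit}

The fit of Ref.~\cite{IL} used the full equations of motion over $|t|\le62.5$ yr. It gives two independent checks, with no adjustable quantity.

The first is the residual. For that arc, Eqs.~(\ref{upper}) and (\ref{lower}) place the smallest attainable peak residual of Europa between 12 and 37 m. Section \ref{long} predicts $0.364\times62.5=23$ m at the ends of the arc. The published maximum is about 20 m, and it belongs to Europa. We therefore identify it with the LT precession of Europa's node. The leading modes of Io, Ganymede and Callisto give about 5, 7 and 11 m. These are close to the stated numerical accuracy of several metres in Ref.~\cite{IL}, which thus does not test them sharply.

The second check concerns the fitted elements. On a circular equatorial orbit, Eq.~(\ref{ham}) gives an outward acceleration $wNr$, so that $N^2r=GM_J/r^2-wNr$. At fixed $N$ the radius changes by $\delta a$, and the speed by $N\delta a$. From $1/a_{\rm osc}=2/r-N^2r^2/GM_J$ we obtain
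\begin{equation}
\delta a=-\frac{wa}{3N},\qquad \delta a_{\rm osc}=4\,\delta a=-\frac{4wa}{3N}. \label{da}
\end{equation}
Table \ref{check} compares magnitudes, since the sign depends on which orbit is adjusted to which. All four agree to better than 1\%. This confirms that the fit of the full resonant system acts by matching the mean motions.

\begin{table}[ht]
\centering
\caption{Magnitude of the correction to the osculating semimajor axis, in cm.}\label{check}
\medskip
\begin{tabular}{lcccc}\hline
 & Io & Europa & Ganymede & Callisto\\ \hline
Eq.~(\ref{da}) & 11.71 & 9.29 & 7.36 & 5.55\\
Ref.~\cite{IL}, Table 4 & 11.74 & 9.33 & 7.30 & 5.52\\ \hline
\end{tabular}
\end{table}

\subsection{Measurability with the Galilean satellites}

\paragraph{Statistical error.} Modelling the LT force and solving for $\mu$ does not recover the absorbed signal. Let $b$ be the vector of partial derivatives of the weighted observations with respect to $\mu$. Let $\Pi$ be the projector onto the span of the other partial derivatives. Block inversion of the normal matrix gives $\sigma_\mu^{-2}=|(1-\Pi)b|^2$, which is the weighted sum of squares of the post-fit signal. For independent Gaussian errors, no unbiased estimator does better.

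Suppose that each satellite has $n$ positions, spread uniformly over a long arc, with error $\sigma$ in each coordinate. Equation (\ref{v}) gives
\begin{equation}
\sigma_\mu=\frac{\sqrt{12}\,\sigma}{vT\sqrt n}, \label{sig}
\end{equation}
with $v_J$ or $v_0$ in place of $v$ when zonal harmonics are fitted.

Suppose instead that there are $n$ scalar measurements at arbitrary times. Each measures one coordinate of a satellite, or the difference of that coordinate between two satellites, with error at least $\sigma$. The fit does at least as well as the comparison motion of Eq.~(\ref{upper}). Hence, in the secular model,
\begin{equation}
\sigma_\mu\ge\frac{\sigma}{\sqrt n\,(0.82\,T+2.6)\ {\rm m}}. \label{cr}
\end{equation}
This holds whatever other parameters are fitted with the initial conditions.

Take the accuracy of 10 mas quoted in Ref.~\cite{Iorio23}, which is 30 km at opposition, and grant it to the whole period 1891--2026. By Eq.~(\ref{cr}), no schedule reaches three standard deviations with fewer than $6\times10^5$ measurements. By Eq.~(\ref{sig}), uniform sampling needs about $5\times10^7$ positions of each satellite. A 1\% test on the four-year plate series discussed in Ref.~\cite{Iorio23} would need more than $10^{11}$ measurements.

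That reference reaches a different conclusion for three reasons. Its signal is the drift in mean longitude, which the fit absorbs. Its angles are measured from the Jovian barycentre, whereas the astrometric errors are angles seen from the Earth: its $20''$ per century for Io is about 40 km. Its value of $S$ is also 1.6 times ours.

Over a four-year spacecraft tour, Eq.~(\ref{upper}) limits the signal to 3 m. A test with JUICE and Europa Clipper must therefore reach the metre level or better after averaging.

\paragraph{Systematic error.} Errors in the masses also produce drifts in mean longitude, and the fit absorbs those as well. What competes with the LT drift is their effect on the precession rates. For Europa's node \cite{MD},
\[
-s_2\simeq\beta_2J_2+\sum_{l\ne2}\frac{N_2}{4}\frac{m_l}{M_J}\,\alpha_l\bar\alpha_l\,b^{(1)}_{3/2}(\alpha_l).
\]
Here $\alpha_l<1$ is the ratio of the two semimajor axes, and $\bar\alpha_l$ equals 1 for Io and $\alpha_l$ otherwise. For $l=1,3,4$ the Laplace coefficients are 4.89, 4.84 and 1.38, and $10^5m_l/M_J=4.70$, 7.80 and 5.67. The four terms are then $(5.12,0.74,0.76,0.05)\times10^{-9}$ s$^{-1}$. Their sum is within 2\% of the observed $|s_2|$. Dividing by $w_2=2.13\times10^{-15}$ s$^{-1}$ gives the bias
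\begin{equation}
\delta\mu\simeq\frac{\delta J_2}{6.1\times10^{-9}}+\frac{\delta m_1/m_1}{2.9\times10^{-6}}
+\frac{\delta m_3/m_3}{2.8\times10^{-6}}+\frac{\delta m_4/m_4}{4.2\times10^{-5}}. \label{bias}
\end{equation}

Juno gives $J_2$ with a three-sigma error of $1.7\times10^{-9}$ \cite{Durante20}. The JUP365 solution \cite{JPL}, also used in Ref.~\cite{Iorio23}, gives the three values of $Gm_l$ with relative errors of about $(2.3,2.5,4.5)\times10^{-7}$. At one sigma the four terms are 9\%, 8\%, 9\% and 1\%. Treated as independent, they add to 15\%. If these formal errors are realistic, the masses do not need to be improved for a detection.

Equation (\ref{bias}) is not a complete error budget. The permanent tide must be included consistently in $J_2$. Moreover, Europa's spin precesses with its orbit and carries about $2\times10^{-6}$ of the orbital angular momentum. This changes $s_2$ by roughly six times the LT rate, so Europa's rotation must be modelled to a few per cent.

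\subsection{Measurability with Thebe}

Equation (\ref{v}) favours a satellite that is close to Jupiter and has a large free eccentricity or inclination. Thebe has $a\simeq221{,}900$ km, $e\simeq0.0175$ and $I\simeq1.08^\circ$ \cite{Cooper}. Then $w=1.86\times10^{-6}$ yr$^{-1}$, and Eqs.~(\ref{v}) and (\ref{v3}) give
\begin{equation}
v=aw\sqrt{10e^2+I^2/2}=23\ {\rm m\ yr^{-1}},\qquad v_0=5\ {\rm m\ yr^{-1}}.
\end{equation}
These are about 75 and 140 times the Galilean values.

Here the fit can absorb part of the precession by changing $e$ and $I$, so we need the full Eq.~(\ref{law}). Put $\kappa=\beta J_2=7.8$ yr$^{-1}$. The oblateness gives $g=\kappa(1+2e^2-2I^2)$ and $s=-\kappa(1+2e^2-I^2/2)$. With $x=(\delta e,\delta I)$,
\[
Q=a^2\begin{pmatrix}5e^2/2&0\\0&I^2/2\end{pmatrix},\qquad
C=a^2\begin{pmatrix}5/2&0\\0&1/2\end{pmatrix},\qquad
D=\kappa\begin{pmatrix}4e&-4I\\-4e&I\end{pmatrix}.
\]
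The largest eigenvalue of $Q^{1/2}DC^{-1}D\tp Q^{1/2}$ is at most its trace. Hence
\[
\mathcal R_0^2\ge\frac{v^2T^2/12}{1+(T/T_*)^2},\qquad
\frac{12}{T_*^2}=\kappa^2\left(16e^4+83.2\,e^2I^2+I^4\right),
\]
which gives $T_*=136$ yr. Over 30 years less than 3\% of the signal is absorbed. About 200 m rms remain, against about 3 m for the Galilean system.

The pericentre of Thebe is disturbed by the satellite's own poorly known figure, so the node is the cleaner observable. The node alone gives $v=5.5$ m yr$^{-1}$, and the error of $J_2$ biases it by 16\%. By Eq.~(\ref{sig}), a statistical error $\sigma_\mu=1/3$ needs about 4000 positions accurate to 1 km over 30 years. Europa's node would need about $2\times10^6$. Ground-based positions of Thebe are still two orders of magnitude less accurate than this \cite{Saquet}.

\section{Conclusions}

We have expressed the post-fit Lense-Thirring signal in closed form, Eq.~(\ref{law}), and evaluated it for the Jovian satellites. The fit absorbs the drift in mean longitude and leaves the precession of the free modes. For the Galilean satellites the remaining rms rate is 0.31 m yr$^{-1}$ when the initial conditions are fitted, 0.11 m yr$^{-1}$ when $J_2$ is added, and about 0.04 m yr$^{-1}$ when the whole even zonal field is free. The leading satellite is Europa, Callisto and Ganymede, respectively. The 20 m of Ref.~\cite{IL} is the peak value in the first case, for an arc of 125 years.

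The bounds for finite arcs are proved within linear secular theory, and the numerical rates are leading-order values. Both agree with the published fit of the full equations. They exclude a detection with present astrometry, whether or not the effect is solved for. The main limitation is the accuracy of the positions, and the masses are already known well enough. Whether spacecraft tracking can reach the necessary metre level requires a covariance analysis with real observing geometry, which we have not made. Such an analysis should include Thebe, whose surviving signal is almost two orders of magnitude larger.

\end{document}
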